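\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Magnetic softening and internal friction of amorphous ferromagnets:
exact bounds in terms of the susceptibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Young's modulus $E$ and the quality factor $Q$ of amorphous
Fe$_{90}$Zr$_{10}$ have been reported to be linear in the inverse
susceptibility $1/\chi$ above the Curie point. We derive exact inequalities
that connect both quantities with the true spin correlations, for classical
spins on an arbitrary amorphous network. With the accepted static exponents
they give $E-E(T_c)\gtrsim\chi^{-0.59}$, so that the linear law for the
modulus cannot be asymptotic. This requires that the specific heat have no
dip at $T_c$, and a monotonicity property which is proved for planar exchange
and assumed for isotropic exchange. For Gilbert dynamics, and without either
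condition, the low-frequency loss $Q^{-1}/\omega E$ must diverge. Joule
magnetostriction makes it grow at least as $\chi^{0.49}$, and exchange
striction makes it reach at least the order $\chi^{0.90}$.
\end{abstract}
\pacs{75.50.Kj, 62.40.+i, 75.80.+q}
\maketitle

The Curie transition of iron-rich Fe-Zr glasses has been examined in great
detail. Early work suggested anomalous critical exponents, but later analyses
of the magnetization gave those of the three-dimensional Heisenberg
model~\cite{Babu}. The resonance linewidth in the critical region has been
attributed to Landau-Lifshitz-Gilbert relaxation~\cite{Siruguri}.

The elastic behavior is less well understood. Park, Jeong, Nahm and
Kim~\cite{Park} found that the Young's modulus $E$ and the reciprocal $Q$ of
the internal friction of a-Fe$_{90}$Zr$_{10}$ are linear in $1/\chi$ above
$T_c$. Balakrishnan and Kaul~\cite{BK} later reported the law for the modulus
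in the asymptotic critical region and used it to determine the exponent
$\gamma$. Relations of this form occur in the electron-phonon theory of
D.~J.~Kim~\cite{Kim}. As Park {\it et al.}\ stressed, however, that theory
contains the Stoner susceptibility in place of the measured one. In this
paper we derive relations that contain the true correlation functions. They
are inequalities, valid for each realization of the disorder, and they
involve no decoupling and no scaling hypothesis for four-spin or
time-dependent correlations.

We take $N$ unit spins ${\bf S}_a$ at arbitrary positions ${\bf r}_a$ in
three dimensions, with a fixed minimum separation and density $n=N/V$. The
Hamiltonian is
\begin{equation}
H=-\sum_{a<b}J_{ab}\,(S^x_aS^x_b+S^y_aS^y_b+\delta\,S^z_aS^z_b),
\qquad 0\le\delta\le1 .
\label{H}
\end{equation}
The couplings $J_{ab}\ge0$ vanish for $r_{ab}>r_0$, satisfy
$\sum_bJ_{ab}\le J$, and are otherwise arbitrary. Isotropic exchange is
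$\delta=1$ and planar exchange is $\delta=0$. A tensile stress $\sigma$ along
the bisector of the $x$ and $y$ axes changes $H$ to $H_\sigma=H-\sigma O$,
with
\begin{equation}
O=g\sum_aS^x_aS^y_a-\kappa H .
\label{O}
\end{equation}
The first term is the Joule magnetostriction and the second is the exchange
striction. The strain is $s_0\sigma+\langle O\rangle/V$, where $s_0$ is a
smooth nonmagnetic compliance. A rotation of all spins by $\pi/2$ about $z$
reverses the first term and preserves the second, so the two are
uncorrelated. With $\beta=1/k_BT$, the static modulus is therefore given by
\begin{equation}
\frac1E=s_0+n\beta g^2\Phi+\kappa^2Tc,\qquad
\Phi=\frac1N\sum_{a,b}C_{ab},\qquad
C_{ab}=\langle S^x_aS^y_aS^x_bS^y_b\rangle ,
\label{E}
\end{equation}
where $c$ is the magnetic specific heat per unit volume.

The magnetic input is the pair correlation
$G_{ab}=\langle S^x_aS^x_b\rangle\ge0$. We define
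\begin{equation}
\chi=\frac1N\sum_{a,b}G_{ab},\qquad
\xi_p^{\,p}=\frac1{N\chi}\sum_{a,b}r_{ab}^{\,p}\,G_{ab}.
\end{equation}
Here $\chi$ is the susceptibility up to a smooth factor, and the $\xi_p$ are
correlation lengths. To convert inequalities into exponents we assume that,
for large samples and $t=T/T_c-1\to0^+$,
\begin{equation}
\chi=t^{-\gamma+o(1)},\qquad \xi_p=t^{-\nu+o(1)}\quad(p=1,2,\dots).
\label{exp}
\end{equation}
The accepted values are $\gamma=1.396$, $\nu=0.7116$ for the Heisenberg class
and $\gamma=1.318$, $\nu=0.6717$ for the planar class~\cite{Has}. Numerical
exponents below refer to the former unless stated otherwise.

We begin with the modulus. For every network, temperature and pair of sites,
\begin{equation}
2\,G_{ab}^{\,4}\;\le\;C_{ab}\;\le\;G_{ab}.
\label{G4}
\end{equation}
To obtain the upper bound, fix all $|S^x_a|$, $|S^y_a|$ and $S^z_a$. The
signs of the $x$ and $y$ components then form two independent Ising
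ferromagnets. The conditional averages of $S^x_aS^x_b$ and $S^y_aS^y_b$ both
lie in $[0,1]$, so their product is at most the first of them. Averaging
gives $C_{ab}\le G_{ab}$.

For the lower bound write $S^x_a+iS^y_a=\rho_ae^{i\theta_a}$ and
$\theta_{ab}=\theta_a-\theta_b$. Rotation symmetry gives
\begin{equation}
G_{ab}=\tfrac12\langle\rho_a\rho_b\cos\theta_{ab}\rangle,\qquad
C_{ab}=\tfrac18\langle\rho_a^2\rho_b^2\cos2\theta_{ab}\rangle .
\end{equation}
Both vanish unless a path of bonds joins $a$ to $b$. We use two published
results, which Aizenman {\it et al.}~\cite{AHPS} applied to the
two-dimensional $XY$ model for another purpose. First, for $K>0$ the function
$e^{K\cos\theta}$ is a positive mixture, over $w>0$, of the Villain weights
$\sum_{k\in\mathbb Z}e^{-wk^2/2+ik\theta}$~\cite{HW}. Second, for any lattice
${\cal L}$ in a Euclidean space, the sum
$\Theta(x)=\sum_{k\in{\cal L}}e^{-\|k+x\|^2/2}$ obeys~\cite{RSD}
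\begin{equation}
\Theta(x)^2\Theta(y)^2\le\Theta(0)^2\,\Theta(x+y)\,\Theta(x-y).
\label{RSD}
\end{equation}

Introduce a mixing variable $w_e$ for each bond $e$, and condition on these
and on all $S^z_a$. Integration over the angles gives the conditional average
of $\cos j\theta_{ab}$ as $f_j=\Theta(jx)/\Theta(0)$. Here ${\cal L}$ is the
lattice of divergence-free integer flows on the bonds, $x$ is a unit flow
along a path from $a$ to $b$, and $\|k\|^2=\sum_ew_ek_e^2$.
Equation~(\ref{RSD}) with $y=x$ states that $f_2\ge f_1^4$. Since
$\rho_a\le1$, Jensen's inequality yields
\begin{equation}
8C_{ab}\ge\langle(\rho_a\rho_bf_1)^4\rangle\ge(2G_{ab})^4 ,
\end{equation}
which proves Eq.~(\ref{G4}). The constant 2 is attained in the planar ground
state.

Equation~(\ref{G4}) forces distant pairs to soften the solid as they become
correlated. Fix $\epsilon>0$ and compare $T$ with the lower temperature $T'$
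at which $t'=t^{1+\epsilon}$. Primes will denote values at $T'$. Put
$R=\xi_1'/4$ and $L=4\xi_2'^{\,2}/\xi_1'$, and regard $G'_{ab}/N\chi'$ as a
probability distribution of the distance $r_{ab}$, with mean $\xi_1'$.
Distances up to $R$ contribute at most $\xi_1'/4$ to this mean. Distances
beyond $L$ contribute at most $\xi_2'^{\,2}/L=\xi_1'/4$. The range
$R<r_{ab}\le L$ thus has probability at least $\xi_1'/2L$. It contains at
most $A_0NL^3$ pairs, with $A_0$ fixed by the minimum separation. H\"older's
inequality and Eq.~(\ref{G4}) give
\begin{equation}
\frac1N\sum_{r_{ab}>R}C'_{ab}\ \ge\
\frac{2\,(\chi'\xi_1'/2L)^4}{(A_0L^3)^3}
=t^{(1+\epsilon)(9\nu-4\gamma)+o(1)} .
\label{far1}
\end{equation}
At the higher temperature the same pairs contribute
\begin{equation}
\frac1N\sum_{r_{ab}>R}C_{ab}\ \le\ \chi\,(\xi_p/R)^p
=t^{\,p\epsilon\nu-\gamma+o(1)},
\label{far2}
\end{equation}
which is negligible in comparison when $p$ is large enough.

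For the remaining pairs we need the following property:
\begin{quote}
(M) For each $R$, the sum $N^{-1}\sum_{r_{ab}\le R}C_{ab}$ does not decrease
on cooling toward $T_c$.
\end{quote}
For planar exchange (M) always holds. Ginibre's inequality~\cite{Ginibre}
states that functions of the form (monomial in the $\rho_a$)$\,\times
\cos\sum_am_a\theta_a$, with integer $m_a$, have nonnegative covariances when
$-H$ is a positive combination of such functions. For $\delta=0$ this gives
$\partial C_{ab}/\partial\beta\ge0$. For $\delta>0$ we have no proof of (M)
and take it as an assumption. With (M), Eqs.~(\ref{far1}) and (\ref{far2})
show that
\begin{equation}
\Phi(T')-\Phi(T)\ \ge\ t^{(1+\epsilon)(9\nu-4\gamma)+o(1)} .
\label{Phi}
\end{equation}

The exponent $9\nu-4\gamma$ is $0.82$ for the Heisenberg class and $0.77$ for
the planar class. It is less than 1, so no smooth background can cancel this
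term. Let $g\ne0$, and suppose that $E$ tends to a nonzero value $E_c$, as in
the data. If $\kappa\ne0$, suppose also that the specific heat has no dip at
the transition, that is, $c(T')\ge c(T)-O(t)$ for $T_c<T'<T$. Since
$\epsilon$ is arbitrary, Eqs.~(\ref{E}) and (\ref{Phi}) give
\begin{equation}
E(T)-E_c\ \ge\ t^{\,9\nu-4\gamma+o(1)}\ \ge\ \chi^{-0.59}
\qquad(t\to0)
\label{main1}
\end{equation}
in any fixed unit of $E$, for both classes. Hence $\chi\,(E-E_c)\to\infty$.
A plot of $E$ against $1/\chi$ must leave any straight line and reach the
axis with infinite slope. For planar exchange with $\kappa=0$, the failure of
the linear law rests on Eq.~(\ref{exp}) alone.

We turn to the internal friction, for which neither (M) nor the condition on
$c$ is needed. The spins obey Gilbert's equation with thermal noise,
$\zeta\dot{\bf S}_a+m\,{\bf S}_a\times\dot{\bf S}_a=-\nabla_aH_\sigma+
\text{noise}$. Here $\zeta>0$ is the damping coefficient, $m$ is the angular
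momentum of a spin, and $\nabla_a$ is the gradient on the unit sphere. The
probability density $P$ satisfies~\cite{Brown}
\begin{equation}
\dot P=\nabla\cdot M(\nabla P+\beta P\nabla H_\sigma),\qquad
M=k_BT\,(\zeta+m\,{\bf S}_a\times)^{-1},
\label{FP}
\end{equation}
where $\nabla$ collects all the $\nabla_a$ and $M$ acts in each tangent
plane. The symmetric part of $M$ is the number
$D=k_BT\zeta/(\zeta^2+m^2)$, and $M^{\sf T}M=k_BTD/\zeta$.

Let $\sigma\propto e^{-i\omega\times\text{time}}$ with $\omega>0$, and let
$R_F\sigma$ be the linear response of an observable $F$. The loss compliance
is $s''={\rm Im}\,R_O/V$. We claim that, for every smooth $F$,
\begin{equation}
Vs''(\omega)\ \ge\ \zeta\omega\,
\frac{|R_F(\omega)|^2}{\langle|\nabla F|^2\rangle}.
\label{var}
\end{equation}
This is a form, for precessing spins, of the known bounds on transport by
dissipation~\cite{DS,DG}. Trial functions were used in a similar way for
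kinetic Ising models in Refs.~\cite{Kaw66,Halperin}.

To prove Eq.~(\ref{var}), write $P=P_\sigma(1+\sigma u)$, where $P_\sigma$ is
the Gibbs density of $H_\sigma$, and put $\tilde O=O-\langle O\rangle$. To
first order in $\sigma$, Eq.~(\ref{FP}) gives
\begin{equation}
i\omega R_F=i\omega\langle F(\beta\tilde O+u)\rangle
=\langle\nabla F\cdot M\nabla u\rangle .
\label{weak}
\end{equation}
The choice $F=1$ shows that $\langle u\rangle=0$. The real part of the
equation with $F=\bar u$ is $\omega\beta Vs''=D\langle|\nabla u|^2\rangle$.
The Schwarz inequality applied to Eq.~(\ref{weak}) gives
$\omega^2|R_F|^2\le(k_BTD/\zeta)\langle|\nabla F|^2\rangle
\langle|\nabla u|^2\rangle$, and Eq.~(\ref{var}) follows.

Our first choice of $F$ relates the loss to the magnetic structure factor
$I({\bf q})=\langle|{\bf S}_{\bf q}|^2\rangle/N$, where
${\bf S}_{\bf q}=\sum_a{\bf S}_ae^{-i{\bf q}\cdot{\bf r}_a}$. Let $\int_q$
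denote $\int d^3q/(2\pi)^3$ over a fixed ball $|{\bf q}|\le\Lambda$. Take
$F=\frac12\int_qk({\bf q})|{\bf S}_{\bf q}|^2$ with $k$ even. Then
$|\nabla_aF|\le|{\bf h}({\bf r}_a)|$, where
${\bf h}({\bf r})=\int_qk\,{\bf S}_{\bf q}e^{i{\bf q}\cdot{\bf r}}$. Choose a
rapidly decreasing function $\varphi$ whose Fourier transform is 1 on the
ball. Since ${\bf h}=\varphi*{\bf h}$, the Schwarz inequality gives
\begin{equation}
\sum_a|{\bf h}({\bf r}_a)|^2\le n_+\!\int|{\bf h}|^2d^3r,\qquad
n_+=\|\varphi\|_1\,\sup_{\bf r}\sum_a|\varphi({\bf r}_a-{\bf r})| .
\end{equation}
The minimum separation bounds $n_+$ independently of $N$. By Parseval's
identity, $\langle|\nabla F|^2\rangle\le n_+N\int_q|k|^2I$. Let
$I_\sigma({\bf q},\omega)$ be the response of $I$ to the stress, so that
$R_F=\frac N2\int_qkI_\sigma$. With $k=\bar I_\sigma/I$, Eq.~(\ref{var})
becomes
\begin{equation}
s''(\omega)\ \ge\ \frac{n}{4n_+}\,\zeta\omega
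\int_q\frac{|I_\sigma({\bf q},\omega)|^2}{I({\bf q})}.
\label{main2}
\end{equation}
This holds at every frequency. The forms (\ref{H}) and (\ref{O}) were not
used, so it also covers antiferromagnetic bonds, random anisotropy and
dipolar forces.

At low frequency $Q^{-1}=\omega E\,\Upsilon$, where
$\Upsilon=\lim_{\omega\to0}s''/\omega$. The limit is taken at fixed $N$,
where all responses tend to their static values. The bounds below are uniform
in $N$. The Joule term does not change $I$ to first order, by symmetry, and
the exchange striction rescales $\beta$. Thus
$I_\sigma=-\kappa T\,\partial_TI$, and
\begin{equation}
\Upsilon\ \ge\ \frac n{n_+}\,\zeta\kappa^2T^2
\int_q\big(\partial_T\sqrt I\,\big)^2 .
\label{bures}
\end{equation}
This remains true for an arbitrary $H$ if $O=-\kappa H$.

The derivative can be removed. Suppose that at $T_1$ one has
$I\ge I_1/2$ for $|{\bf q}|\le q_1\le\Lambda$, where $I_1$ is the peak
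height. Suppose that $I\le I_1/8$ in this range at some $T_2>T_1$. Then
$\sqrt I$ changes by at least $\sqrt{I_1/8}$ on a set of measure
$q_1^3/6\pi^2$. Integrating the square root of Eq.~(\ref{bures}) over $\ln T$
and using the triangle inequality, we find
\begin{equation}
\max_{T_1\le T\le T_2}\Upsilon\ \ge\ \frac n{n_+}\,
\frac{\zeta\kappa^2\,I_1q_1^3}{48\pi^2\ln^2(T_2/T_1)} .
\label{window}
\end{equation}
Only the height and width of the critical scattering peak enter. If these
are proportional to $t^{-\gamma}$ and $t^{\nu}$, then $t_2$ can be taken as a
fixed multiple of $t_1$. For $\kappa\ne0$ we obtain
\begin{equation}
\frac{Q^{-1}}{\omega E}\ \ge\ \text{const}\times t^{-(\gamma+2-3\nu)}
\ \gtrsim\ \chi^{0.90}
\label{main3}
\end{equation}
at some temperature in every such interval. If $\Upsilon$ increases
monotonically on cooling, this holds at all temperatures near $T_c$.

The loss diverges even when stress does not shift $T_c$ through the exchange.
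Put $d_{ab}=1+r_{ab}/r_0$. For the Hamiltonian (\ref{H}), with any $\delta$
and $\kappa$ and at every temperature,
\begin{equation}
\Upsilon\ \ge\ \frac{n\zeta\beta^2g^2}{2A\,(5+\beta J)^2}\,X,\qquad
X=\frac1N\sum_{a,b}\frac{G_{ab}}{d_{ab}}\ \ge\ \frac{\chi}{1+\xi_1/r_0},
\label{main4}
\end{equation}
where $A$ depends only on the ratio of $r_0$ to the minimum separation. The
last step is Jensen's inequality, and Eq.~(\ref{exp}) then gives
$\Upsilon\gtrsim\chi^{0.49}$ for $g\neq0$. The proof rests on the estimate
\begin{equation}
\sum_j\langle S^x_aS^x_jS^y_jS^y_b\rangle\ \ge\
\frac{d_{ab}\,G_{ab}}{5+\beta J}.
\label{walk}
\end{equation}

We derive Eq.~(\ref{walk}) from the random-walk representation of Brydges,
Fr\"ohlich and Spencer~\cite{BFS}. For $\tau_j\ge0$, let $[\,\cdot\,]_\tau$
denote integration against
$e^{-\beta H}\prod_j\delta_{\rm D}({\bf S}_j^2+2\tau_j-1)\,d^3S_j$, with
$\delta_{\rm D}$ the Dirac function, and put $Z(\tau)=[1]_\tau$. The
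divergence theorem gives
\begin{equation}
[S^x_a\Psi]_\tau=\int_0^\infty\!ds\,
\Big[\frac{\partial\Psi}{\partial S^x_a}
+\beta\sum_bJ_{ab}S^x_b\Psi\Big]_{\tau+s{\bf 1}_a},
\end{equation}
and likewise for $y$. Iteration converges, because each $\tau_j$ is at most
$1/2$ and $l$ iterations produce a factor $1/l!$. The result is
\begin{equation}
G_{ab}=\sum_{W:a\to b}\ \prod_{\text{steps}}(\beta J_{e})
\int d\mu_W(\tau)\,\frac{Z(\tau)}{Z(0)} .
\label{BFS}
\end{equation}
For a site visited $v_j\ge1$ times by the walk $W$, the measure $d\mu_W$
contains $\tau_j^{v_j-1}d\tau_j/(v_j-1)!$. At unvisited sites $\tau_j=0$.

The same expansion of $\langle S^x_aS^x_jS^y_jS^y_b\rangle$ produces a walk
from $a$ to $j$ and a walk from $j$ to $b$. Join them into one walk $W$. Each
$W$ arises in $v_j$ ways, with the factor $\tau_j^{v_j}/v_j!$ at $j$. This
correlation is therefore Eq.~(\ref{BFS}) with an extra factor $\tau_j$. The
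left side of Eq.~(\ref{walk}) equals $G_{ab}$ times the mean of
$\sum_j\tau_j$ under the positive weights of Eq.~(\ref{BFS}).

Now fix $W$, a visited site $j$, and all the other $\tau$'s. The spin at $j$
has length $\ell=(1-2\tau_j)^{1/2}$. We have $Z=\ell\,Y(\ell)$, where $Y$ is
proportional to the angular integral of $e^{-\beta H}$, so that
$|d\ln Y/d\ell|\le\beta J$. The density of $\ell$ on $(0,1)$ is proportional
to
\begin{equation}
\ell^{\,2+\beta J}\times(1-\ell^2)^{v_j-1}\,\ell^{-\beta J}\,Y(\ell).
\end{equation}
The factor following the cross is nonincreasing. The mean of
$\tau_j=(1-\ell^2)/2$ is thus at least its mean for the density
$\ell^{2+\beta J}$, which is $1/(5+\beta J)$. Every walk from $a$ to $b$
visits at least $d_{ab}$ distinct sites, and Eq.~(\ref{walk}) follows.

Finally take $F=\sum_{a,b}d_{ab}^{-2}S^x_aS^y_b$ in Eq.~(\ref{var}). This $F$
is odd under the $\pi/2$ rotation, so only the Joule term contributes to
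$R_F(0)=\beta\langle\tilde OF\rangle$. By Eq.~(\ref{walk}),
\begin{equation}
|R_F(0)|\ge\frac{\beta|g|NX}{5+\beta J},\qquad
\langle|\nabla F|^2\rangle\le2\sum_{b,b'}G_{bb'}
\sum_ad_{ab}^{-2}d_{ab'}^{-2}.
\end{equation}
For sites $a$ at least as close to $b$ as to $b'$ we have
$d_{ab'}\ge\max(d_{ab},d_{bb'}/2)$, and symmetrically for the others. The
number of sites with $d_{ab}\le d$ is at most a constant times $d^3$. The
inner sum is therefore at most $A/d_{bb'}$. Hence
$\langle|\nabla F|^2\rangle\le2ANX$, which proves Eq.~(\ref{main4}).

These results may be compared with existing theories. Kim's
formulas~\cite{Kim}, read with the true $\chi$, make $E-E_c$ proportional to
$1/\chi$ and leave the damping finite at $T_c$. In the present model the
first property conflicts with Eq.~(\ref{main1}), and the second with
Eqs.~(\ref{main3}) and (\ref{main4}). Mode-coupling and
renormalization-group treatments of critical
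sound~\cite{Kaw68,LK,IS,Pawlak} already predict a divergent attenuation, and
the exponent in Eq.~(\ref{main3}) is the one that dynamic scaling gives for
conventional slowing down. Those treatments rely on a factorization of
four-spin functions or on an expansion. Equation~(\ref{main2}) shows that an
expression of the mode-coupling form is a strict lower bound, with any
disorder and any strength of precession. Static scaling likewise predicts
elastic singularities, stronger than Eq.~(\ref{main1}) requires, and we do
not claim that our exponents are optimal.

The limits of the results should be stated. They do not explain the
linearity observed over a finite range of temperature, and
Eq.~(\ref{main1}) does not locate the end of that range. Equations
(\ref{main1}) and (\ref{main4}) need unfrustrated classical exchange, which
is an idealization for Fe-Zr. The divergences concern the low-frequency
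limit. At a fixed frequency the loss may saturate close to $T_c$, and only
Eqs.~(\ref{var}) and (\ref{main2}) then apply. The friction bounds also carry
the factor $\omega\zeta/k_BT$, which is below $10^{-10}$ at 100~Hz for
$\zeta\le\hbar$. They therefore do not account for the size of the reed
losses, and they are better tested with ultrasound.

In conclusion, we have obtained exact relations between the elastic response
of an amorphous ferromagnet and its true spin correlations. Under the stated
conditions $E-E_c$ vanishes no faster than $\chi^{-0.59}$, so an exponent
fitted to a linear law in $1/\chi$ is an effective exponent and cannot be the
asymptotic $\gamma$. The low-frequency loss must diverge with the
susceptibility. For exchange striction the bound has the power $0.90$, close
to the power 1 suggested by experiment.

\end{document}
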